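\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathcal W}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Besicovitch Covering Property in PI spaces]{Besicovitch Covering Property and the tangents of spaces with a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A15, 30L99, 53C23, 53C17}
\keywords{Covering theorems, Poincar\'e inequality, Tangent spaces, Heisenberg groups}

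\begin{abstract}
Le Donne and Rigot showed that the Heisenberg groups acquire the Besicovitch Covering Property (BCP) after a bi-Lipschitz change of distance. We prove a converse for all complete doubling spaces with a Poincar\'e inequality, with no homogeneity assumption. If Lebesgue's differentiation theorem holds for every measure on such a space, and in particular if BCP holds, then at almost every point some tangent is a normed space or has the structure of a step two geometry. The latter means that it is a manifold on which $\R^k$ acts freely, by maps of constant displacement, with quotient $\R^n$. If the distance is geodesic, a normed tangent always occurs. We also construct examples with BCP whose tangents are not Carnot groups. Together these results determine the dimensions of the Ahlfors regular spaces with a Poincar\'e inequality and BCP. They are $1$, $2$ and all real numbers $Q\geq 3$, and in the geodesic case they are the positive integers.
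\end{abstract}

\maketitle

\section{Introduction}

Besicovitch's covering theorem \cite{Bes} makes it possible to differentiate an arbitrary Radon measure on $\R^n$. It extends to finite dimensional normed spaces and to compact Riemannian manifolds \cite[2.8]{Fed}. It fails in the Heisenberg groups, both for the Kor\'anyi distance \cite{KR,SW} and for the Carnot-Carath\'eodory distance \cite{R1}. Le Donne and Rigot \cite{LR1} discovered that this failure can be repaired: some other homogeneous distances on these groups have the Besicovitch Covering Property (BCP). They pointed out that BCP is easily destroyed by a bi-Lipschitz change of distance, and that the difficult problem is to know when such a change can create it.

We study this problem for PI spaces, that is, complete doubling metric measure spaces with a Poincar\'e inequality in the sense of Heinonen and Koskela \cite{HK}. This class contains the Carnot groups, and also many spaces that are far from being manifolds \cite{BP,Laa}. Our main result, Theorem~\ref{thm:main}, says that within this class BCP forces a geometry of step at most two to appear under blow-up. In particular a manifold and a Lie group action are produced from a covering property.

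To place this result, recall that a Carnot group has a homogeneous distance with BCP if and only if its step is at most two, and that sub-Riemannian distances on non-Abelian Carnot groups never have BCP. Both facts are proved in \cite{LR3}, after the partial results of \cite{R1,LR2}, and the second one is transferred there to sub-Riemannian manifolds. See \cite{R2} for a survey and \cite{Dob} for recent work on parabolic distances. These obstructions concern distances which, possibly after a blow-up, are invariant under a transitive group and under a dilation. Here neither is given, and the obstruction applies to every distance in a bi-Lipschitz class.

\subsection{Besicovitch Covering Property}
All balls are closed. A metric space has \emph{BCP} if there is $N$ such that, whenever each point of a bounded set is the center of a ball from a given family, some subfamily covers the set and has multiplicity at most $N$.

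\begin{definition}
A \emph{Besicovitch configuration of size $m$} is a tuple $(q;x_1,\dots,x_m)$ of points, with $x_i\neq q$, such that
\[
d(x_i,x_j)>\max\{d(x_i,q),d(x_j,q)\}\qquad\text{for } i\neq j .
\]
The space has the \emph{weak Besicovitch Covering Property} (w-BCP) if the sizes of its Besicovitch configurations are bounded.
\end{definition}

For doubling spaces BCP and w-BCP are equivalent \cite[Characterization~1.4]{LR1}. Since the inequalities above are strict, w-BCP with a given bound passes to pointed Gromov-Hausdorff limits.

We say that $(X,d)$ has the \emph{differentiation property} if, for every locally finite Borel measure $\lambda$ and every $f\in L^1(\lambda)$, the $\lambda$-average of $f$ on $B(x,r)$ tends to $f(x)$ as $r\to0$ for $\lambda$-a.e.\ $x$.

\begin{theorem}[Preiss \cite{Pre}, see also \cite{R2}]\label{thm:preiss}
A complete separable metric space has the differentiation property if and only if it is a countable union of sets $M_l$ with the following property. There are $N_l$ and $r_l>0$ such that every Besicovitch configuration with $x_i\in M_l$ and $d(x_i,q)<r_l$ for all $i$ has size at most $N_l$.
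\end{theorem}

In particular BCP implies the differentiation property.

\subsection{PI spaces and central extensions}
A \emph{PI space} is a complete metric space $(X,d)$ with more than one point, equipped with a doubling measure $\mu$, for which there are $C,\alpha\geq1$ such that
\[
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\leq Cr\Big(\frac1{\mu(CB)}\int_{CB}(\Lip f)^\alpha\,d\mu\Big)^{1/\alpha}
\]
for all Lipschitz functions $f$ and all balls $B$ of radius $r$. Here $f_B$ is the mean of $f$ on $B$ and $\Lip f$ is the pointwise upper Lipschitz constant. This notion is invariant under bi-Lipschitz changes of distance. A \emph{tangent} of $X$ at $p$ is a pointed Gromov-Hausdorff limit of spaces $(X,d/r_i,p)$ with $r_i\to0$.

\begin{definition}\label{def:central}
A proper metric space $Y$ is a \emph{central extension of $\R^n$ by $\R^k$} if there are a Lipschitz surjection $\psi:Y\to\R^n$, a continuous, free and proper action of $\R^k$ on $Y$, and a constant $L$ such that:
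\begin{enumerate}
\item[(i)] the orbits are the fibers of $\psi$;
\item[(ii)] for each $a\in\R^k$, the distance $d(a\cdot y,y)$ does not depend on $y\in Y$;
\item[(iii)] for all $b,b'\in\R^n$ there is an equivariant map $T:\psi^{-1}(b)\to\psi^{-1}(b')$ with $d(Ty,y)\leq L|b-b'|$ for all $y$.
\end{enumerate}
\end{definition}

The basic example is a Carnot group of step two with a homogeneous distance. There $\R^k$ is the second layer, $\psi$ is the projection to the first layer, and $T$ is a right translation.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a PI space with the differentiation property. Then at $\mu$-almost every point $X$ has a tangent $Y$ of one of the following two types.
\begin{enumerate}
\item $Y$ is a finite dimensional normed space.
\item $Y$ is a central extension of $\R^n$ by $\R^k$ with $n\geq2$ and $k\geq1$, and $Y$ is homeomorphic to $\R^{n+k}$.
\end{enumerate}
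If $d$ is a length distance, then at $\mu$-almost every point there is a tangent of the first type.
\end{theorem}

Some assumption such as the Poincar\'e inequality is needed, because w-BCP passes to subsets and to snowflakes.

\begin{corollary}\label{cor:nobcp}
In each of the following cases, no distance bi-Lipschitz equivalent to that of $X$ has the differentiation property, and so none has BCP.
\begin{enumerate}
\item[(a)] $X$ is an Ahlfors $Q$-regular PI space, $Q>1$, whose tangents have topological dimension one, such as a Laakso space \cite{Laa}.
\item[(b)] $X$ is a PI space that is quasisymmetric to the boundary of a hyperbolic group and is not homeomorphic to a sphere, such as a Bourdon-Pajot space \cite{BP}.
\item[(c)] $X$ is an equiregular sub-Riemannian manifold of step at least three.
\end{enumerate}
\end{corollary}

One might expect the tangents of the second type to be Carnot groups. This is false, and the dimensions allowed by Theorem~\ref{thm:main} all occur. Recall that $X$ is Ahlfors $Q$-regular if $\mu(B(x,r))$ is comparable to $r^Q$ for $r\leq\operatorname{diam}X$.

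\begin{theorem}\label{thm:dimension}
There is an Ahlfors $Q$-regular PI space with BCP if and only if $Q\in\{1,2\}\cup[3,\infty)$. There is a geodesic one if and only if $Q$ is a positive integer.
\end{theorem}

Without BCP every $Q\geq1$ occurs \cite{Laa}. Manifolds of non-integer dimension with a Poincar\'e inequality were recently constructed by Eriksson-Bique and Le Donne \cite{EL} as non-smooth sub-Riemannian manifolds. Our examples are also defined by non-smooth vector fields, and the new point about them is the covering property.

Theorem~\ref{thm:main} provides one tangent at almost every point and does not describe all of them. Nor do we claim that every central extension can be remetrized so as to have BCP.

The proof starts from the blow-up theory of Cheeger, Kleiner and Schioppa \cite{CKS}, which gives a tangent filled with lifts of the straight lines of $\R^n$. We show that two lifts of the same line must stay at constant distance. Otherwise every Besicovitch configuration of a certain kind could be enlarged by one point. This gives an isometric parallel transport between fibers. The Poincar\'e inequality makes its holonomy transitive, and further rescalings make it Abelian. Our two ways of enlarging a configuration are inspired by the two criteria of \cite[Section~6]{LR1} for homogeneous distances on the Heisenberg group. Reversing the roles of a point and of the center of a ball is also a key step in \cite{LR3}.

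Section~\ref{sec:prelim} recalls the known results that we use and states four lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:nobcp} are deduced from them in Section~\ref{sec:main}. The lemmas are proved in Sections~\ref{sec:sign}, \ref{sec:parallel} and~\ref{sec:structure}. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:dimension}.

\section{Preliminary results}\label{sec:prelim}

We use the following facts.

\begin{enumerate}
\item[(F1)] A PI space is proper and connected. There is a constant $C_P$ such that every Lipschitz function with $\Lip f\leq1$ a.e.\ is $C_P$-Lipschitz. Pointed PI spaces with uniform constants, normalized measures and diameters bounded below subconverge, in the pointed measured Gromov-Hausdorff sense, to a PI space with controlled constants. See \cite{Che,Kei,HKST}.

\item[(F2)] Up to a null set, a PI space is covered by countably many \emph{charts} $(U,\varphi)$. Here $\mu(U)>0$, the map $\varphi:X\to\R^n$ is Lipschitz, and for every Lipschitz $f$ and a.e.\ $p\in U$ there is a unique linear form $\lambda$ with $f(y)-f(p)=\lambda(\varphi(y)-\varphi(p))+o(d(y,p))$. The dimensions $n$ are bounded in terms of the PI constants \cite{Che}.

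\item[(F3)] If $\mu$ is doubling, then for $\mu$-a.e.\ $p$ the set of tangents at $p$ is stable under changes of base point \cite[Theorem~1.1]{LD}. This set is always closed and stable under rescaling.
\end{enumerate}

Let $(Y,d,\nu)$ be an unbounded PI space, let $L\geq1$, and let $\psi:Y\to\R^n$ be $L$-Lipschitz, with $n\geq1$. Write $F_b=\psi^{-1}(b)$. For a unit vector $v\in\R^n$, a \emph{$v$-line} is an $L$-Lipschitz curve $\gamma:\R\to Y$ such that
\[
\psi(\gamma(t))=\beta(\gamma)+tv\quad\text{for all } t,\qquad\text{where }\beta(\gamma)\in v^\perp .
\]
The $v$-lines form a locally compact space under locally uniform convergence.

\begin{definition}
The space $Y$ is \emph{ruled over $\R^n$} if for every unit vector $v$ there is a Radon measure $P_v$ on the space of $v$-lines such that
\begin{equation}\label{e:fubini}
\nu(A)=\int\big|\{t;\ \gamma(t)\in A\}\big|\,dP_v(\gamma)\qquad\text{for all Borel sets }A\subset Y.
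\end{equation}
\end{definition}

Here $|\cdot|$ denotes Lebesgue measure. After an affine reparametrization of the lines, the blow-up theorem of \cite[Sections~1 and~7]{CKS} gives the following.

\begin{theorem}[Cheeger, Kleiner, Schioppa]\label{thm:cks}
If a PI space has a chart of dimension $n\geq1$, then one of its measured tangents is ruled over $\R^n$.
\end{theorem}

Let $Y$ be ruled. The union of the lines in $\supp P_v$ is closed and has full measure, so it is all of $Y$. In particular,
\begin{equation}\label{e:lift}
\dist(y,F_b)\leq L\,|b-\psi(y)|\qquad\text{for all } y\in Y,\ b\in\R^n .
\end{equation}
We call $f:Y\to\R$ \emph{differentiable at $p$} if there is a linear form $Df(p)$ with
\[
f(y)-f(p)=Df(p)(\psi(y)-\psi(p))+o(d(y,p)).
\]
The derivative of $f$ along any $v$-line through $p$ is then $Df(p)(v)$. Hence $|Df(p)|\leq L$ if $f$ is $1$-Lipschitz.

Let $\WW(Y)$ be the closure of the set of pointed rescalings
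\[
\big(Y,\ d/r,\ \nu/\nu(B(y,r)),\ (\psi-\psi(y))/r,\ y\big),\qquad y\in Y,\ r>0,
\]
where measures that differ by a constant factor are identified. We use the same notation, without $\psi$, for any unbounded PI space. The set $\WW(Y)$ is compact, and $\WW(Z)\subset\WW(Y)$ for $Z\in\WW(Y)$. By \eqref{e:lift}, fibers converge to fibers.

Every member of $\WW(Y)$ is ruled, with the same $L$. Indeed, in a rescaling based at $y$, a $v$-line that meets $B(y,R)$ has $\gamma(0)\in B(y,R+L^2R)$, and \eqref{e:fubini} gives $P_v\{\gamma;\ \gamma(0)\in B(y,R)\}\leq\nu(B(y,R+L))$ for every $R$. So the measures $P_v$ subconverge, by the Arzel\`a-Ascoli theorem and weak compactness, and \eqref{e:fubini} passes to the limit.

Given an open cone $S\subset\R^n\setminus\{0\}$, an \emph{$S$-configuration} is a Besicovitch configuration $(q;x_1,\dots,x_m)$ with $\psi(x_j)-\psi(q)\in S$ for all $j$. This condition is open and scale invariant. So if a member of $\WW(Y)$ contains an $S$-configuration of size $m$, then $Y$ does too.

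\begin{definition}
A ruled space $Y$ is \emph{saturated} if, on every member of $\WW(Y)$, every Lipschitz function is differentiable almost everywhere. It is \emph{minimal} if it is saturated and if, whenever $Y$ contains an $S$-configuration of size $m$, so does every member of $\WW(Y)$.
\end{definition}

Both properties are inherited by the members of $\WW(Y)$, and so is w-BCP. Minimality will be used as follows. Suppose that $Y$ is minimal and contains an $S$-configuration of size $m$, and let $p$ be any point of any $Z\in\WW(Y)$. A tangent of $Z$ at $p$ then contains such a configuration. Hence there are $r_i\to0$ and $S$-configurations $(q^i;y^i_1,\dots,y^i_m)$ in $Z$ with
\begin{equation}\label{e:recur}
d(q^i,p)+d(y^i_j,p)=O(r_i),\qquad \frac{\psi(y^i_j)-\psi(q^i)}{r_i}\longrightarrow w_j\in S .
\end{equation}

Here are the four lemmas.

\begin{lemma}\label{lem:sign}
Let $Y$ be a minimal ruled space with w-BCP, and let $P_v$ be any measure satisfying \eqref{e:fubini}. If $\gamma\in\supp P_v$, $x\in Y$ and $\psi(x)=\psi(\gamma(s))$, then
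\[
d(x,\gamma(t))\geq d(x,\gamma(s))\qquad\text{for all }t\in\R .
\]
\end{lemma}

\begin{lemma}\label{lem:length}
Let $Y$ be a minimal ruled space with w-BCP. If $Y$ is a length space, then $\psi$ is a bi-Lipschitz homeomorphism onto $\R^n$.
\end{lemma}

We say that a ruled space \emph{has parallel lines} if the following holds for every unit vector $v$ and almost every $\beta\in v^\perp$. The slice $\Sigma_\beta=\psi^{-1}(\beta+\R v)$ is the union of a family of $v$-lines, and $d(\gamma(t),\gamma'(t))$ is independent of $t$ for any two lines $\gamma,\gamma'$ of the family. When $n=1$, the measure on $v^\perp=\{0\}$ is the Dirac mass.

\begin{lemma}\label{lem:parallel}
A minimal ruled space with w-BCP has parallel lines.
\end{lemma}

\begin{lemma}\label{lem:structure}
Let $Y$ be ruled over $\R^n$ and saturated. Assume that every member of $\WW(Y)$ has parallel lines. Then some member of $\WW(Y)$ is a central extension of $\R^n$ by $\R^k$ and is homeomorphic to $\R^{n+k}$, for some $k\geq0$. If $n=1$, then $k=0$.
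\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first reduce to minimal spaces. The dimension of charts may increase under blow-up. As in \cite{Sch}, this is dealt with by passing to iterated blow-ups.

\begin{lemma}\label{lem:reduction}
{\rm(a)} If $X_0$ is an unbounded PI space, then some member of $\WW(X_0)$ carries the structure of a saturated ruled space.

{\rm(b)} If $Y_0$ is a saturated ruled space, then $\WW(Y_0)$ contains a minimal one.
\end{lemma}

\begin{proof}
(a) Let $n$ be the largest dimension of a chart in a member of $\WW(X_0)$. By (F1) and (F2) we have $1\leq n<\infty$. Theorem~\ref{thm:cks} gives $Y_0\in\WW(X_0)$ ruled over $\R^n$. Let $Z\in\WW(Y_0)$ and let $(U,\varphi)$ be a chart of $Z$, of dimension $n'\leq n$. For a.e.\ $p\in U$ there is a linear map $A:\R^{n'}\to\R^n$ with
\[
\psi(y)-\psi(p)=A(\varphi(y)-\varphi(p))+o(d(y,p)).
\]
Letting $y$ tend to $p$ along a $v$-line shows that $v$ is in the range of $A$. So $A$ is onto, hence invertible. Differentiability at $p$ with respect to $\varphi$ therefore implies differentiability with respect to $\psi$.

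(b) Take a countable family of open cones such that every finite subset of an open cone $S$ lies in a cone of the family contained in $S$. Enumerate the pairs formed by a cone of the family and a positive integer as $(S_j,m_j)$, $j\geq1$. Inductively, let $Y_j$ be a member of $\WW(Y_{j-1})$ with no $S_j$-configuration of size $m_j$ if there is such a member, and let $Y_j=Y_{j-1}$ otherwise. By compactness there is $Y\in\bigcap_j\WW(Y_j)$.

Suppose that $Y$ contains an $S$-configuration of size $m$. It is an $S_j$-configuration for some $j$ with $S_j\subset S$ and $m_j=m$. Then $Y_j$ contains an $S_j$-configuration of size $m$. By the choice of $Y_j$, so does every member of $\WW(Y_{j-1})\supset\WW(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=\bigcup_lM_l$ as in Theorem~\ref{thm:preiss}. Almost every $p$ satisfies (F3) and is a density point of the closure of some $M_l$. Fix such a point and a measured tangent $X_0$ at $p$. Since $\mu$ is doubling, $\dist(x,M_l)=o(d(x,p))$ as $x\to p$. A Besicovitch configuration in $X_0$ thus gives arbitrarily small ones in $M_l$ of the same size. Hence $X_0$ has w-BCP. By (F3), all members of $\WW(X_0)$ are, as metric spaces, tangents of $X$ at $p$.

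Lemma~\ref{lem:reduction} gives a minimal ruled space $Y$ in $\WW(X_0)$. By Lemma~\ref{lem:parallel}, every member of $\WW(Y)$ has parallel lines. By Lemma~\ref{lem:structure}, one of them is a central extension of $\R^n$ by $\R^k$ homeomorphic to $\R^{n+k}$. If $k\geq1$ then $n\geq2$, and this tangent is of the second type. If $k=0$ it is bi-Lipschitz equivalent to $\R^n$. By Kirchheim's metric differentiation theorem \cite{Kir} it then has a normed space as a tangent, which is again a tangent of $X$ at $p$.

If $X$ is a length space, then so are its tangents, and $k=0$ by Lemma~\ref{lem:length}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nobcp}]
The hypotheses of (a) and (b) are bi-Lipschitz invariant, so suppose that $X$ itself has the differentiation property. In case (a) the tangent given by Theorem~\ref{thm:main} must be $\R$, which is not $Q$-regular. In case (b) every tangent of $X$ is homeomorphic to $X$ minus a point \cite[Lemma~5.2]{BK}. So $X$ is the one-point compactification of a Euclidean space, contrary to the assumption.

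In case (c), suppose that a bi-Lipschitz equivalent distance has the differentiation property. Apply Theorem~\ref{thm:preiss} and Baire's theorem to the closure of a relatively compact open set. Some $M_l$ is dense in an open set, and the tangents at the points of that open set have w-BCP. Such a tangent is a Carnot group $G$ of step at least three, with a distance bi-Lipschitz equivalent to the Carnot-Carath\'eodory distance \cite{Bel}.

With the Haar measure and the projection to the first layer, $G$ is ruled, and its $v$-lines have the form $t\mapsto g\exp(tv)$. All members of $\WW(G)$ are of the same kind, so $G$ is saturated by Pansu's theorem \cite{Pan}. By Lemmas~\ref{lem:reduction} and~\ref{lem:parallel}, one of them has parallel lines. Compare $g\exp(tv)$ with $gz\exp(tv)$, where $z\in[G,G]$. We find that the polynomial curve $t\mapsto\exp(-tv)z\exp(tv)$ is bounded, hence constant. So $[G,G]$ is central, a contradiction.
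\end{proof}

\section{Proof of Lemma~\ref{lem:sign} and of Lemma~\ref{lem:length}}\label{sec:sign}

\subsection{Proof of Lemma~\ref{lem:sign}}
Put $f=d(x,\cdot)$. We claim that
\begin{equation}\label{e:sign}
Df(p)(\psi(x)-\psi(p))\leq0
\end{equation}
at every point $p$ where $f$ is differentiable. Suppose not, and let $S=\{w;\ Df(p)(w)>0\}$. Then $(p;x)$ is an $S$-configuration of size one. Assume that $Y$ contains one of size $m$, and take configurations near $p$ as in \eqref{e:recur}. For large $i$,
\[
d(x,y^i_j)-d(x,q^i)=r_i\,Df(p)(w_j)+o(r_i)>0 .
\]
Also $d(x,y^i_j)>d(q^i,y^i_j)$ and $\psi(x)-\psi(q^i)\in S$ for large $i$. So $(q^i;x,y^i_1,\dots,y^i_m)$ is an $S$-configuration of size $m+1$. By induction this contradicts w-BCP, and \eqref{e:sign} is proved.

By \eqref{e:fubini} there are $v$-lines $\gamma_i\to\gamma$ such that $f$ is differentiable at $\gamma_i(t)$ for a.e.\ $t$. We have $\psi(\gamma_i(t))-\psi(x)=(t-s)v+\beta(\gamma_i)-\beta(\gamma)$. So \eqref{e:sign} gives
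\[
(t-s)\,(f\circ\gamma_i)'(t)\geq-L\,|\beta(\gamma_i)-\beta(\gamma)|\qquad\text{for a.e. }t .
\]
Divide by $|t-s|$, integrate over a compact interval that does not contain $s$, and let $i\to\infty$. It follows that $f\circ\gamma$ is non-increasing on $(-\infty,s]$ and non-decreasing on $[s,\infty)$. \qed

\subsection{An envelope}
The next construction controls a distance function along the fiber of its center. That fiber is a null set, so almost everywhere differentiability does not apply to it directly.

Let $(Y',\psi')$ and $(Y'',\psi'')$ be ruled over $\R^n$ with constant $L$. Let $H:Y'\times Y''\to\R$ be $1$-Lipschitz in each variable, and let $a\in Y'$. For $y\in Y''$ set
\begin{equation}\label{e:envelope}
E(y)=\min\{H(x,y)+2d(x,a);\ x\in Y',\ \psi'(x)=\psi''(y)\}.
\end{equation}
The minimum is attained, because the expression is at least $H(a,y)+d(x,a)$. By \eqref{e:lift}, $E$ is $(1+3L^2)$-Lipschitz.

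Suppose that $E$ is differentiable at $p$. Let $q$ and $y^*$ lie in the same fiber of $Y''$, at distance $O(r)$ from $p$, and let $x$ be a minimizer for $E(q)$. Then, as $r\to0$,
\begin{equation}\label{e:flat}
H(x,y^*)-H(x,q)\geq E(y^*)-E(q)=o(r).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:length}}
By \eqref{e:lift} it suffices to prove that $\psi$ is injective. Suppose that $a\neq a'$ lie in the same fiber. Define $E$ by \eqref{e:envelope} with $Y'=Y''=Y$ and $H=d$. Then $E(a')\leq d(a,a')<2d(a',a)$. So there is a point $p$ near $a'$ where $E$ is differentiable and $E(p)<2d(p,a)$. A minimizer $x$ for $E(p)$ is then different from $p$.

Any $y\in Y$ lies on a line of $\supp P_v$, for a suitable $v$, that meets the fiber of $p$ at a point $y^*$. We have $d(y,y^*)\leq L^2d(y,p)$. Lemma~\ref{lem:sign} and \eqref{e:flat} give
\[
d(x,y)\geq d(x,y^*)\geq d(x,p)-o(d(y,p))\qquad\text{as }y\to p .
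\]
This fails along a geodesic from $p$ to $x$, which exists because $Y$ is a proper length space. \qed

\section{Proof of Lemma~\ref{lem:parallel}}\label{sec:parallel}

Fix a unit vector $v$ and write $P=P_v$.

\subsection{Measures on fibers}
Let $A\subset\R^n$ be a Borel set and let $w\in\R^n$. Sliding along lines of direction $w/|w|$ in \eqref{e:fubini} gives
\[
\nu\big(B(y,r)\cap\psi^{-1}(A)\big)\leq\nu\big(B(y,r+L|w|)\cap\psi^{-1}(A+w)\big).
\]
Integrating over $|w|\leq r$ and using the doubling property, we get
\begin{equation}\label{e:upper}
\nu\big(B(y,r)\cap\psi^{-1}(A)\big)\leq Cr^{-n}|A|\,\nu(B(y,r)).
\end{equation}
If $A\subset B(\psi(y),r)$, we can also replace $A$ by $A-w$ and integrate over $|w|\leq(1+L)r$. With $L_1=1+L+L^2$ this gives
\begin{equation}\label{e:lower}
r^{-n}|A|\,\nu(B(y,r))\leq C\,\nu\big(B(y,L_1r)\cap\psi^{-1}(A)\big).
\end{equation}

By \eqref{e:upper}, the lines for which $\beta(\gamma)$ belongs to a given null subset of $v^\perp$ form a $P$-null set. So we can disintegrate $P=\int P^\beta\,d\beta$, where $P^\beta$ is carried by the lines of $\supp P$ with $\beta(\gamma)=\beta$. For $b=\beta+tv$, let $\nu_b$ be the image of $P^\beta$ under $\gamma\mapsto\gamma(t)$. It is carried by $F_b$, and $\nu=\int\nu_b\,db$.

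Apply \eqref{e:upper} and \eqref{e:lower} to the balls with rational radii and with centers in a countable dense set. Using the doubling property, we find that for a.e.\ $b$,
\begin{equation}\label{e:fibermeasure}
\nu_b(B(y,r))\asymp r^{-n}\nu(B(y,r))\qquad\text{for all }y\in F_b,\ r>0,
\end{equation}
with uniform constants. Together with \eqref{e:lift}, this has two consequences.

First, for a.e.\ $\beta$ the measure $\sigma_\beta=\int\nu_{\beta+tv}\,dt$ satisfies $\sigma_\beta(B(y,r))\asymp r^{1-n}\nu(B(y,r))$ for $y\in\Sigma_\beta$. It is thus a doubling measure on $\Sigma_\beta$ with full support. In particular the lines of $\supp P^\beta$ cover $\Sigma_\beta$.

Second, let $V=\{(x,y)\in Y\times Y;\ \psi(x)=\psi(y)\}$, with the maximum distance, and let $\pi=\int\nu_b\otimes\nu_b\,db$. The ball of radius $r$ about $(x,y)\in V$ has $\pi$-measure comparable to $r^{-n}\nu(B(x,r))\,\nu(B(y,r))$. So $\pi$ is a doubling measure on $V$.

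\subsection{Blowing up a pair of lines that are not parallel}
On triples $(\gamma',\gamma,t)$ consider the measure
\[
M=\int P^\beta\otimes P^\beta\otimes dt\ d\beta ,
\]
and write $\delta(t)=d(\gamma'(t),\gamma(t))$. Suppose first that the derivative of $\delta$ at $t$ vanishes for $M$-a.e.\ triple. Then, for a.e.\ $\beta$, the function $\delta$ is constant for almost every pair of lines, hence for every pair in $\supp P^\beta$. This is the conclusion of the lemma.

We assume the contrary and look for a contradiction. After replacing $v$ by $-v$ and reversing the lines if necessary, the derivative is positive on a set of positive measure. Hence there is $c>0$ for which $M(G)>0$, where $G$ is the closed set of triples with $\gamma',\gamma\in\supp P$, $\beta(\gamma')=\beta(\gamma)$ and
\begin{equation}\label{e:drift}
\delta(t)\geq\delta(t-s)+cs\qquad\text{for }0\leq s\leq c .
\end{equation}

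Let $A(\gamma')=\{\gamma(t);\ (\gamma',\gamma,t)\in G\}$. This is a closed subset of $\Sigma_\beta$, where $\beta=\beta(\gamma')$. The doubling measure $\sigma_\beta$ is the image of $P^\beta\otimes dt$. So the density theorem shows that, for $M$-a.e.\ triple in $G$,
\begin{equation}\label{e:dense}
\sup\{\dist(y,A(\gamma'));\ y\in\Sigma_\beta,\ d(y,\gamma(t))<r\}=o(r)\qquad\text{as }r\to0 .
\end{equation}
The left side is monotone in $r$. For fixed $r$ it is lower semicontinuous on $G$, by \eqref{e:lift} and because $G$ is closed, so it is measurable. By Egorov's theorem, \eqref{e:dense} holds uniformly on a compact set $G'\subset G$ with $M(G')>0$.

The map $(\gamma',\gamma,t)\mapsto(\gamma'(t),\gamma(t))$ sends $M$ to $\pi$. The image $V'$ of $G'$ therefore has positive $\pi$-measure. Choose a density point $(x_0,y_0)\in V'$. By \eqref{e:drift} we have $x_0\neq y_0$.

Along a suitable sequence $\rho_i\to0$, the rescalings of $Y$ at $x_0$ and at $y_0$ converge to members $(Y',\psi')$ and $(Y'',\psi'')$ of $\WW(Y)$, and the functions
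\[
(x,y)\longmapsto\frac{d(x,y)-d(x_0,y_0)}{\rho_i}
\]
converge to a function $H$ on $Y'\times Y''$ that is $1$-Lipschitz in each variable. Since $\psi(x_0)=\psi(y_0)$, both $\psi'$ and $\psi''$ are limits of $(\psi-\psi(x_0))/\rho_i$. Set
\[
S=\Big\{w\in\R^n;\ \big|w-|w|v\big|<\frac{c|w|}{2L}\Big\}.
\]

\begin{lemma}\label{lem:corner}
Let $x\in Y'$ and $y\in Y''$ be such that $w=\psi''(y)-\psi'(x)\in S$. Then there is $y^*\in Y''$ with
\[
\psi''(y^*)=\psi'(x),\qquad d(y,y^*)\leq(L+c)|w|,\qquad H(x,y)\geq H(x,y^*)+\tfrac c2|w| .
\]
\end{lemma}

\begin{proof}
By \eqref{e:lift}, we can move $y$ by at most $c|w|/2$ into the fiber over $\psi'(x)+|w|v$. So it suffices to treat $w=sv$ with $s>0$, and to obtain in that case $d(y,y^*)\leq Ls$ and $H(x,y)\geq H(x,y^*)+cs$.

Let $x_i,y_i\in Y$ converge to $x,y$ after rescaling. By \eqref{e:lift}, the fiber of $x_i$ contains a point $z_i$ at distance $O(\rho_i)$ from $y_0$. As $(x_0,y_0)$ is a density point, $(x_i,z_i)$ is at distance $o(\rho_i)$ from $V'$. So there are $(\gamma'_i,\gamma_i,t_i)\in G'$ with
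\[
d(\gamma_i'(t_i),x_i)=o(\rho_i),\qquad d(\gamma_i(t_i),y_i)=O(\rho_i).
\]
We have $\psi(y_i)=\psi(\gamma_i'(t_i))+s\rho_iv+o(\rho_i)$. So $y_i$ is at distance $o(\rho_i)$ from the slice that contains $\gamma'_i$. Since \eqref{e:dense} is uniform on $G'$, there are $(\gamma'_i,\eta_i,u_i)\in G$ with $d(\eta_i(u_i),y_i)=o(\rho_i)$. Necessarily $u_i-t_i=s\rho_i+o(\rho_i)$.

Apply Lemma~\ref{lem:sign} to the point $\eta_i(u_i)$ and the line $\gamma_i'$, and then use \eqref{e:drift}. For large $i$ we get
\[
d(\gamma'_i(t_i),\eta_i(u_i))\geq d(\gamma'_i(u_i),\eta_i(u_i))\geq d(\gamma'_i(t_i),\eta_i(t_i))+c(u_i-t_i).
\]
Any limit point $y^*\in Y''$ of the sequence $\eta_i(t_i)$ has the required properties.
\end{proof}

\subsection{Enlarging a configuration}
Two points on a $v$-line form an $S$-configuration of size one. Assume that $Y$ contains an $S$-configuration of size $m$. We construct one of size $m+1$. This contradicts w-BCP and ends the proof.

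Define $E$ on $Y''$ by \eqref{e:envelope}, with any $a\in Y'$. Since $Y$ is saturated, $E$ is differentiable at some $p\in Y''$. Take $S$-configurations $(q^i;y^i_1,\dots,y^i_m)$ in $Y''$ as in \eqref{e:recur}, and let $x^i\in Y'$ be a minimizer for $E(q^i)$. Lemma~\ref{lem:corner} applies to each pair $(x^i,y^i_j)$. The point $y^*$ that it provides lies in the fiber of $q^i$, at distance $O(r_i)$ from $p$. So \eqref{e:flat} gives
\[
H(x^i,y^i_j)-H(x^i,q^i)\geq\tfrac c2|w_j|\,r_i-o(r_i).
\]
Fix $i$ so large that this is positive for every $j$, and drop the index $i$. Move $x$ slightly forward along a $v$-line. We then have
\[
\psi'(x)-\psi''(q)\in S,\qquad H(x,y_j)>H(x,q)\quad(1\leq j\leq m).
\]

Now approximate $x,q,y_j$ by points $\tilde x,\tilde q,\tilde y_j$ of $Y$, far enough along the sequence of rescalings that defines $Y'$ and $Y''$. Then $(\tilde q;\tilde y_1,\dots,\tilde y_m)$ is an $S$-configuration, $\psi(\tilde x)-\psi(\tilde q)\in S$, and $d(\tilde x,\tilde y_j)>d(\tilde x,\tilde q)$ for all $j$. Moreover $d(\tilde x,\tilde y_j)>d(\tilde q,\tilde y_j)$, because the left side tends to $d(x_0,y_0)>0$ and the right side tends to zero. So $(\tilde q;\tilde x,\tilde y_1,\dots,\tilde y_m)$ is an $S$-configuration of size $m+1$ in $Y$. \qed

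\section{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

Suppose first that $n=1$. Fix a line $\gamma$ of the parallel family for $v=1$. The Lipschitz function $f(y)=d(y,\gamma(\psi(y)))$ is constant on each line of the family, so $Df=0$ almost everywhere. By (F1), $f$ is constant, hence zero. So $\psi$ is injective, and the lemma holds with $k=0$.

We now let $n$ be arbitrary. The next two subsections apply to every member of $\WW(Y)$, which we denote again by $Y$.

\subsection{The fibers are homogeneous manifolds}
For a map $T$ between subsets of $Y$, put $|T|=\sup_yd(Ty,y)$, and call $T$ \emph{bounded} if $|T|<\infty$. A \emph{transport} from $b$ to $b'$ is a surjective isometry $T:F_b\to F_{b'}$ with $|T|\leq L|b-b'|$. Following parallel lines gives transports for a dense set of pairs $(b,b')$. By \eqref{e:lift} and the Arzel\`a-Ascoli theorem, applied to these maps and to their inverses, transports exist for all pairs.

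\begin{lemma}\label{lem:holonomy}
There is a constant $C$ such that the following holds for any two points $x,y$ of a fiber $F$.
\begin{enumerate}
\item[(a)] Some bounded isometry of $F$ onto itself maps $x$ to $y$.
\item[(b)] The points $x$ and $y$ are joined in $F\cap B(x,Cd(x,y))$ by finite sequences with arbitrarily small steps.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$\eps$-chain} is a composition $T$ of transports along the edges of a polygonal path in $\R^n$ whose edges have length at most $\eps$. If $\ell$ is the length of the path, then $|T|\leq L\ell$. For $z\in Y$ let
\[
f(z)=\inf\big\{\ell+\eps^{-1}d(Tx,z)\big\},
\]
the infimum being taken over all $\eps$-chains from $\psi(x)$ to $\psi(z)$. Then $f(x)=0$, and $f$ is $\eps^{-1}$-Lipschitz on each fiber. If $T'$ is an $\eps$-chain along the segment from $\psi(z)$ to $\psi(z)+w$, then
\[
f(T'z)\leq f(z)+|w|,\qquad d(T'z,z)\leq L|w| .
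\]
It follows that $f$ is Lipschitz on $Y$, and that $|Df|\leq1$ wherever $f$ is differentiable. So $\Lip f\leq L$ almost everywhere. By (F1), $f$ is $C_PL$-Lipschitz, whatever the value of $\eps$.

Assume $x\neq y$ and put $R=2C_PL\,d(x,y)$. We obtain an $\eps$-chain $T$ along a closed polygon with $\ell\leq R$ and $d(Tx,y)\leq\eps R$. Letting $\eps\to0$ proves (a).

For (b), contract the polygon to the point $\psi(x)$ by homotheties. Do this in small steps, moving one vertex at a time and choosing new transports for the two edges at that vertex. If the steps are small enough, all intermediate polygons have length at most $2R$ and edges of length at most $2\eps$. The point $Tx$ then stays in $F\cap B(x,2LR)$. Each move displaces it by at most $8L\eps$, because the transports that follow the two modified edges are isometries. At the end $T$ is the identity.
\end{proof}

By (b), the points $x$ and $y$ lie in one component of the compact set $F\cap B(x,Cd(x,y))$. So $F$ is connected and locally connected. It is proper and doubling, hence of finite topological dimension, and by (a) its isometry group is transitive. By the theorem of Montgomery and Zippin \cite{MZ}, the isometry group of a metric space with these properties is a Lie group. That theorem was applied to tangents in \cite{LD}.

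\subsection{The holonomy is Abelian up to a compact group}
Let $\mathcal B$ be the group of bounded isometries of a fiber $F$, and let $\Gamma$ be the identity component of its closure. The group $\Gamma$ is open in that closure, so $\mathcal B\cap\Gamma$ is dense in $\Gamma$. Since $F$ is connected, $\Gamma$ is transitive. For $h\in\Gamma$ and $x\in F$ we therefore have
\begin{equation}\label{e:conj}
|h|=\sup_{g\in\Gamma}d(g^{-1}hgx,x).
\end{equation}
In particular the elements of $\mathcal B\cap\Gamma$ have relatively compact conjugacy classes. The next lemma is a known consequence of this, see \cite{Tit}. We include a proof.

\begin{lemma}\label{lem:compact}
There is a compact normal subgroup $K$ of $\Gamma$ such that $\Gamma/K$ is Abelian.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\Gamma$ and let $\mathfrak z$ be its center. The group $\Gamma$ acts by conjugation on the linear span of $\Ad(\Gamma)$ in $\operatorname{End}(\mathfrak g)$. This space is spanned by $\Ad(\mathcal B\cap\Gamma)$, whose elements have bounded orbits. So the action preserves a scalar product. The span contains $\ad\mathfrak g\simeq\mathfrak g/\mathfrak z$, which is therefore the direct sum of an Abelian ideal and a compact semisimple ideal.

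Consequently the radical $\mathfrak n$ of $\mathfrak g$ satisfies $[\mathfrak g,\mathfrak n]\subset\mathfrak z$, and a Levi factor $\mathfrak s$ is compact. Moreover $[\mathfrak s,\mathfrak n]=[[\mathfrak s,\mathfrak s],\mathfrak n]\subset[\mathfrak s,\mathfrak z]=0$. So $\mathfrak s$ generates a compact normal subgroup with nilpotent quotient. Dividing further by the maximal torus of that quotient, we obtain a compact normal subgroup $K$ such that $\Gamma/K$ is nilpotent and simply connected. In such a group conjugation is polynomial in exponential coordinates, so an element with a relatively compact conjugacy class is central. These elements are dense, and $\Gamma/K$ is Abelian.
\end{proof}

By \eqref{e:conj}, every commutator $h$ of elements of $\Gamma$ satisfies $|h|\leq\operatorname{diam}(Kx)$.

\subsection{Two rescalings}
Let $Y_1\in\WW(Y)$ be a limit of $(Y,d/r_i,x)$ with $x\in F$ and $r_i\to\infty$, and let $F^1$ be its fiber over $0$. Along a free ultrafilter, the limits of the sequences $g_i\in\Gamma$ with $d(g_ix,x)=O(r_i)$ form a transitive group of isometries of $F^1$. This group is Abelian, because the displacements of commutators in $\Gamma$ are bounded. Its closure is an Abelian Lie group, and it acts simply transitively. Thus $F^1$ is a connected Abelian Lie group with an invariant distance. Write $\|a\|=d(a,0)$.

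It remains to remove a possible torus factor. We claim that there is $C'$ such that
\begin{equation}\label{e:half}
\|a\|\leq C'\|2a\|\qquad\text{for all }a\in F^1\text{ close to }0 .
\end{equation}
We use the halving argument of Hobby and Rice \cite{HR}. Identify a neighborhood of $0$ in $F^1$ with a neighborhood of $0$ in its Lie algebra $\R^e$. For small $a\neq0$, Lemma~\ref{lem:holonomy}(b) gives a polygonal path $\theta:[0,1]\to\R^e$ from $0$ to $2a$ with $\|\theta(t)\|\leq2C\|2a\|$ for all $t$. Given a point $\xi=(\xi_0,\dots,\xi_e)$ of the unit sphere of $\R^{e+1}$, cut $[0,1]$ into consecutive intervals of lengths $\xi_j^2$, and let $\Delta_j$ be the increment of $\theta$ on the $j$-th one. The map $\xi\mapsto\sum_j\operatorname{sign}(\xi_j)\Delta_j\in\R^e$ is continuous and odd. By the Borsuk-Ulam theorem it has a zero. At that zero, $a$ is the sum of the $\Delta_j$ with $\xi_j>0$. This proves \eqref{e:half} with $C'=4(e+1)C$.

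Let $Y_2\in\WW(Y)$ be a tangent of $Y_1$ at $0\in F^1$, and let $F^2$ be its fiber over $0$. As a limit of Abelian groups with invariant distances, $F^2$ is such a group. It is a connected Lie group, as before. It satisfies \eqref{e:half} for all $a$, so it has no element of order two. Hence $F^2\simeq\R^k$ for some $k\geq0$.

Every bounded isometry of $F^2$ is a translation. To see this, let $\Gamma$ and $K$ now be the groups associated with $F^2$. The translations belong to $\Gamma$ and normalize $K$. So if $a$ lies in the compact orbit $K0$, then $K0=Ka=a+K0$, which forces $a=0$. All orbits of $K$ are thus points, and $K$ is trivial. The group $\Gamma$ is then Abelian and transitive, so it is the group of translations. A bounded isometry normalizes $\Gamma$ and is therefore affine. Its linear part is the identity, because $\|\cdot\|$ is proper.

\subsection{The action}
We work in $Y_2$. For each $b$ choose a transport $T_b$ from $0$ to $b$, and set
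\[
a\cdot y=T_b(a+T_b^{-1}y),\qquad a\in\R^k,\ y\in F_b .
\]
This is a free action, its orbits are the fibers, and $d(a\cdot y,y)=\|a\|$. If $T$ is a transport from $b$ to $b'$, then $T_{b'}^{-1}TT_b$ is bounded and hence is a translation. So $T$ is equivariant. For $y\in F_b$ and $y'\in F_{b'}$ it follows that
\[
d(a\cdot y,a\cdot y')\leq|T|+d(Ty,y')\leq(1+2L^2)\,d(y,y').
\]
The action is therefore continuous, and it is proper because $\|\cdot\|$ is proper. Thus $Y_2$ is a central extension of $\R^n$ by $\R^k$.

Finally, fix $y_0\in F_0$ and let $\chi(y)=\max\{0,\,1+L|\psi(y)|-d(y,y_0)\}$. On each fiber this function has compact support and, by \eqref{e:lift}, is not identically zero. The map
\[
z(y)=\frac{\int a\,\chi((-a)\cdot y)\,da}{\int\chi((-a)\cdot y)\,da}
\]
is continuous and satisfies $z(a\cdot y)=z(y)+a$. So $(\psi,z):Y_2\to\R^n\times\R^k$ is a continuous bijection. Suppose that $(\psi,z)(y_i)\to(\psi,z)(y)$. By \eqref{e:lift} there are $y'_i\to y$ with $\psi(y_i')=\psi(y_i)$, and then $y_i=(z(y_i)-z(y_i'))\cdot y_i'\to y$. So $(\psi,z)$ is a homeomorphism. \qed

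\section{PI spaces with BCP in non-integer dimensions}\label{sec:examples}

Fix $n\geq2$ and $0<s<1$. We construct a distance on $X=\R^n\times\R$ that has BCP and makes $X$, with Lebesgue measure, an Ahlfors $(n+1+s)$-regular PI space. Constants in this section depend only on $n$ and $s$.

\subsection{The distance}
For a large $\Lambda$, consider the Weierstrass-type function
\[
W(u)=\sum_{j\in\mathbb Z}\Lambda^{-js}\big(1-\cos(\Lambda^ju)\big).
\]
It is $s$-H\"older on $\R$. On an interval of length $2\pi\Lambda^{-j}$, the $j$-th term has oscillation $2\Lambda^{-js}$. The other terms contribute at most
\[
\Lambda^{-js}\Big(\frac2{\Lambda^s-1}+\frac{2\pi}{\Lambda^{1-s}-1}\Big)\leq\Lambda^{-js}.
\]
So the oscillation of $W$ on every interval of length $r$ is comparable to $r^s$. With the H\"older bound, this gives $c>0$ such that
\begin{equation}\label{e:osc}
\big|\{u\in[-r,r];\ |W(u_0+u)-W(u_0)|\geq cr^s\}\big|\geq cr
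\end{equation}
for all $u_0\in\R$ and $r>0$.

Let $W_\rho(u)$ be the mean of $W$ on $[u-\rho,u+\rho]$. Then $|W_\rho-W|\leq C\rho^s$, and both partial derivatives of $W_\rho(u)$ are $O(\rho^{s-1})$. For $b,b'\in\R^n$ define the antisymmetric function
\[
\omega(b,b')=(b_2'-b_2)\,W_{|b-b'|}\Big(\frac{b_1+b_1'}2\Big),\qquad\omega(b,b)=0 .
\]
There is $C_0>0$ such that, if $R$ and $h$ are the larger and the smaller of $|b-b'|$ and $|b'-b''|$, then
\begin{equation}\label{e:cocycle}
|\omega(b,b')+\omega(b',b'')-\omega(b,b'')|\leq C_0R^sh .
\end{equation}
Indeed, by antisymmetry we may assume that $R=|b-b'|$. Adding a constant to $W$ does not change the left side, so we may also assume that $W(b'_1)=0$. If $h\geq R/2$, all three terms are $O(R^{1+s})$. Otherwise we use that $\omega(b',b'')=O(h^{1+s})$ and that $\omega(b,\cdot)$ has gradient $O(R^s)$ on $B(b',R/2)$.

For $p=(b,z)$ and $p'=(b',z')$ set
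\[
\rho(p,p')=|b-b'|,\qquad\zeta(p,p')=z'-z-\omega(b,b'),\qquad N=4C_0\rho^{1+s}+|\zeta| ,
\]
and
\begin{equation}\label{e:distance}
d=\max\big\{\rho,\ (\kappa N)^{1/(1+s)}\big\},\qquad\kappa=\frac s{17C_0}.
\end{equation}

\begin{lemma}
The function $d$ is a complete distance that induces the Euclidean topology, and Lebesgue measure is Ahlfors $(n+1+s)$-regular for $d$.
\end{lemma}

\begin{proof}
Take three points $p,p',p''$, with $R$ and $h$ as in \eqref{e:cocycle}. Since $(R+h)^{1+s}\leq R^{1+s}+4R^sh$, we have
\[
N(p,p'')\leq N(p,p')+N(p',p'')+17C_0R^sh .
\]
Let $d_1\geq d_2$ be the numbers $d(p,p')$ and $d(p',p'')$ in decreasing order. Then $R\leq d_1$ and $h\leq d_2$, so
\[
\kappa N(p,p'')\leq d_1^{1+s}+d_2^{1+s}+sd_1^sd_2\leq d_1^{1+s}+(1+s)d_1^sd_2\leq(d_1+d_2)^{1+s}.
\]
Also $\rho(p,p'')\leq d_1+d_2$, and the triangle inequality follows. The other assertions follow from the continuity of $\omega$ and from $d\asymp\rho+|\zeta|^{1/(1+s)}$.
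\end{proof}

With the action by vertical translations, $(X,d)$ is a central extension of $\R^n$ by $\R$.

\subsection{The covering property}

\begin{lemma}
The distance \eqref{e:distance} has BCP.
\end{lemma}

\begin{proof}
Since $X$ is doubling, it suffices to bound the size of a Besicovitch configuration $(q;p_1,\dots,p_m)$. We split it into a bounded number of classes. We may then assume that the numbers $\zeta(q,p_i)$ are all nonnegative or all nonpositive, and that the nonzero projections of the vectors $p_i-q$ to $\R^n$ make angles at most $1/2$ with each other. We show that $m\leq4$.

Put $\rho_i=\rho(q,p_i)$ and $\tau_i=|\zeta(q,p_i)|$, and order the points so that $\rho_1\geq\dots\geq\rho_m$. Let $i<j$. The condition on angles gives $\rho(p_i,p_j)\leq\rho_i-\rho_j/2\leq d(q,p_i)$. So the Besicovitch inequality forces
\[
N(p_i,p_j)>\max\{N(q,p_i),N(q,p_j)\}.
\]
On the other hand, \eqref{e:cocycle} and $(\rho_i-\rho_j/2)^{1+s}\leq\rho_i^{1+s}-\rho_i^s\rho_j/2$ give
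\[
N(p_i,p_j)\leq4C_0\rho_i^{1+s}-C_0\rho_i^s\rho_j+|\tau_i-\tau_j| .
\]
Comparing first with $N(q,p_i)$ and then with $N(q,p_j)$, we obtain
\[
\tau_j>2\tau_i+C_0\rho_i^s\rho_j\qquad\text{and}\qquad\tau_i<4C_0\rho_i^{1+s}.
\]
If $m\geq5$, this yields $\tau_4>4\tau_2>4C_0\rho_2^{1+s}\geq4C_0\rho_4^{1+s}>\tau_4$, which is absurd.
\end{proof}

\subsection{The Poincar\'e inequality}

\begin{lemma}
With Lebesgue measure, $(X,d)$ satisfies the Poincar\'e inequality with exponent one.
\end{lemma}

\begin{proof}
Define flows by $\Phi^j_t(b,z)=(b+te_j,z)$ for $j\neq2$, and
\[
\Phi^2_t(b,z)=(b+te_2,\ z+tW(b_1)).
\]
They satisfy $d(\Phi^j_t(p),p)\leq C|t|$ and preserve Lebesgue measure. For $j=2$ the measure is also preserved when $t$ is a measurable function of $b_1$. Let $f$ be Lipschitz and let $B$ be a ball of radius $r$. Integration along flow lines gives
\begin{equation}\label{e:flow}
\int_B|f\circ\Theta-f|\leq Cr\int_{CB}\Lip f
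\end{equation}
whenever $\Theta$ is a composition of a bounded number of such maps, with times $O(r)$.

We claim that \eqref{e:flow} also holds for the vertical translation by $\tau=O(r^{1+s})$. For $|u|\leq r$, let $J_u$ be the set of those $b_1$ for which $|W(b_1+u)-W(b_1)|\geq cr^s$. Put $t=\tau/(W(b_1+u)-W(b_1))$ if $b_1\in J_u$ and $t=0$ otherwise, where $b_1$ refers to the starting point. Then $t=O(r)$, and the map
\[
\Phi^2_{-t}\circ\Phi^1_{-u}\circ\Phi^2_t\circ\Phi^1_u
\]
sends $(b,z)$ to $(b,z+\tau)$ when $b_1\in J_u$. By \eqref{e:flow},
\[
\int_{B\cap\{b_1\in J_u\}}|f(b,z+\tau)-f(b,z)|\,db\,dz\leq Cr\int_{CB}\Lip f .
\]
Averaging over $u$ and using \eqref{e:osc} proves the claim.

It follows that \eqref{e:flow} holds for the maps
\[
\Theta_{t,\tau}(p)=\Phi^n_{t_n}\circ\dots\circ\Phi^1_{t_1}(p)+(0,\tau),\qquad|t_j|\leq2r,\quad|\tau|\leq Cr^{1+s}.
\]
For each $p\in B$, the map $(t,\tau)\mapsto\Theta_{t,\tau}(p)$ preserves Lebesgue measure. If $C$ is large, it sends this box of parameters onto a set that contains $B$. The volume of the box is comparable to $|B|$. Averaging \eqref{e:flow} over the box gives
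\[
\frac1{|B|}\int_B\int_B|f(p')-f(p)|\,dp'\,dp\leq Cr\int_{CB}\Lip f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
The tangents of an Ahlfors $Q$-regular space are Ahlfors $Q$-regular, so they have Hausdorff dimension $Q$. If the tangent given by Theorem~\ref{thm:main} is a normed space, then $Q$ is a positive integer. Otherwise $Q\geq n+k\geq3$, because Hausdorff dimension is at least topological dimension. For a geodesic space the first case occurs. This proves that the conditions are necessary.

Euclidean spaces realize the positive integers. Every non-integer $Q>3$ has the form $n+1+s$ with $n\geq2$ and $0<s<1$, and is realized by the distance \eqref{e:distance}.
\end{proof}

The tangents of these examples have non-integer Hausdorff dimension. So central extensions cannot be replaced by Carnot groups in Theorem~\ref{thm:main}.

\end{document}
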